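\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
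\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}

\title{Prym varieties and the Brill--Noether theory of double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimension of every Brill--Noether variety of even degree on a general ramified double cover of a general curve. The base may also be a general $k$-gonal curve, as long as there are fewer than $4k$ branch points. In odd degree we determine the dimension in a large range and up to an explicit error elsewhere. For a general unramified double cover we show that every component of excess dimension lies in a translate of the Prym variety, and we compute the dimension of $W^r_{2g-2}$. The proofs combine tableaux on chains of curves with a positivity argument that lets us prescribe some coordinates of a limit line bundle.
\end{abstract}

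\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two of the most basic ways for a curve to be special are to have a pencil of low degree and to have an involution. In the first case the dimensions of the Brill--Noether varieties of a general such curve are known, by work of Pflueger \cite{Pf} and Jensen--Ranganathan \cite{JR}. This article treats the second case, alone and in combination with the first. We work over $\mathbb C$.

Let $X$ be a smooth projective curve of genus $g\geq 2$ and let $\pi\colon\tX\to X$ be a connected double cover with $2n$ branch points and involution $\iota$. Then $\tX$ has genus $\tg=2g+n-1$, and its Jacobian is isogenous to the product of $\Jac(X)$ and the \emph{Prym variety} $P=(1-\iota)\Jac(\tX)$. Prym--Brill--Noether theory, founded by Welters \cite{We}, studies the special line bundles in a distinguished translate of $P$. Len and Ulirsch \cite{LU} began its study for base curves of fixed gonality; see \cite{Je} and \cite{Bu2} for later developments. We consider all special line bundles on $\tX$, that is, the varieties
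\[
W^r_d(\tX)=\big\{L\in\Pic^d(\tX)\ \big\vert\ h^0(L)\geq r+1\big\}.
\]
By Serre duality we may assume that $d\leq\tg-1$. Throughout, $r\geq0$ and
\[
a=r+1,\qquad b=\tg-d+r\geq a,\qquad \rho=\tg-ab .
\]
A locus of negative dimension is understood to be empty.

\subsection*{Brill--Noether theory of ramified double covers}
Fix $n\geq1$ and $k\geq2$. Denote by $\calR^k_{g,2n}$ the moduli space of double covers with $2n$ branch points whose base carries a $g^1_k$. It is irreducible, and for $2k\geq g+2$ it contains all such covers. The curve $\tX$ inherits a $g^1_{2k}$, so by \cite{JR} the dimension of $W^r_d(\tX)$ is at least
\[
\rb=\max_{0\leq\ell<a}\big\{\tg-(a-\ell)(b-\ell)-2k\ell\big\}.
\]
Further special line bundles arise by pullback from $X$. To count them, set $\sigma_m=g+m-a-b$ for $m\geq a+b$, and for $0\leq m<a+b$ set
\[
\sigma_m=\max\Big\{g-k\ell-\Big\lceil\frac{(a-\ell)(b-\ell)-xy}{2}\Big\rceil\Big\}.
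\]
The maximum is over all integers with $0\leq \ell<a$, $0\leq x\leq a-\ell$, $0\leq y\leq b-\ell$ and $x+y=m$.

\begin{maintheorem}\label{thmA}
Suppose that $2k>n$, and let $\pi\colon\tX\to X$ be general in $\calR^k_{g,2n}$.
\begin{enumerate}[(i)]
\item If $d$ is even, or if $a+b\leq n$, then
\[
\dim W^r_d(\tX)=\max\{\rb,\sigma_n\}.
\]
\item In all other cases, $\max\{\rb,\sigma_{n-1}\}\leq\dim W^r_d(\tX)\leq\max\{\rb,\sigma_n\}$.
\end{enumerate}
\end{maintheorem}

The bounds in (ii) agree whenever $\rb\geq\sigma_n$. They never differ by more than $\lceil n/4\rceil$, as one sees by lowering the larger of $x$ and $y$ by one. Taking $k$ very large forces $\ell=0$ and gives a simple formula for covers of a general curve.

\begin{maincorollary}\label{corB}
Let $\tX$ be a general double cover with $2n\geq 2$ branch points of a general curve of genus $g$. If $d\geq 2g+2r$, then $\dim W^r_d(\tX)=\max\{\rho,\,d-2r-g\}$. If $d<2g+2r$ is even, then
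\[
\dim W^r_d(\tX)=\max\Big\{\rho,\ \Big\lfloor\frac{\rho+(x-1)(n-x-1)}{2}\Big\rfloor\Big\},\qquad\text{where } x=\min\big\{r+1,\lfloor n/2\rfloor\big\}.
\]
If $d<2g+2r$ is odd, the same expression is an upper bound.
\end{maincorollary}

For example, when $g=24$ and $n=10$, the variety $W^7_{56}(\tX)$ has dimension $4$, although $\rho=-7$. For $n\leq3$ the corollary says that $\tX$ is Brill--Noether general. This is due to Bud \cite{Bu1} for $n=1$ and to D'Evangelista and Lelli-Chiesa \cite{DL} for $n=2,3$, and these are the closest earlier results. Our next theorem explains the threshold, and holds in every degree and gonality.

\begin{maintheorem}\label{thmC}
Let $\pi$ be general in $\calR^k_{g,2n}$ and let $Z$ be a component of $W^r_d(\tX)$ with $\dim Z>\rb$. Then the image of $Z$ under $L\mapsto L\otimes\iota^\ast L^{-1}$ has dimension at most $n-4$.
\end{maintheorem}

\subsection*{Unramified double covers}
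For a general cover with $n=0$, Aprodu and Farkas \cite{AF} computed the gonality of $\tX$, and Schwarz \cite{Sc} showed that $W^r_d(\tX)$ is empty when $\rho<-r$. Here the two factors of $\Jac(\tX)$ exchange their roles.

\begin{maintheorem}\label{thmD}
Let $\tX$ be a general unramified double cover of a general curve of genus $g$. Every component of $W^r_d(\tX)$ of dimension greater than $\rho$ lies in a translate of $P$ and has dimension at most $(\rho+r)/2$. In particular $\dim W^r_d(\tX)=\rho$ whenever $\rho\geq r-1$, and
\[
\dim W^r_{2g-2}(\tX)=\max\Big\{2g-1-(r+1)^2,\ g-1-\binom{r+1}{2}\Big\}.
\]
\end{maintheorem}

In \cite[Section 2.3]{DL} it is predicted that $W^r_{2g-2}(\tX)$ equals the Prym--Brill--Noether locus $V^r$ when $-r\leq\rho<r$. Theorem \ref{thmD} shows that the two have the same dimension.

\subsection*{Further remarks and complements}
We degenerate $\tX$ to a chain of curves of genus one and two, and record limit linear series by tableaux, in the manner of \cite{Pf} and \cite{LU}. The involution forces some components of the chain to be attached at points that differ by $2$-torsion. This creates large families of limit linear series that do not smooth, so counting all limits gives a bound that is too weak.

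The new step is to examine only well-chosen limits. The class of a subvariety of a very general Jacobian or Prym variety is proportional to a power of the polarization. Its limit therefore surjects onto \emph{every} product of elliptic factors of the right dimension, and we may decide which components contribute nothing to the tableau. We do this first in the Prym direction and then in the direction of $\Jac(X)$. In the second step each dimension removes two symbols from the tableau, which accounts for the factor $\frac12$ in our formulas.

We do not settle the cases of Theorem \ref{thmA}(ii) in which the two bounds differ, and we give no exact formula for $n\geq 2k$. In the unramified case, the range $-r\leq\rho<r-1$ is not settled for $d<2g-2$.

\section{Limits of subvarieties of Jacobians and Prym varieties}

\subsection{Hodge classes}
\begin{definition}
A polarized abelian variety is \emph{Hodge generic} if every rational Hodge class on it is a polynomial in the polarization.
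\end{definition}

If one member of an irreducible family is Hodge generic, then so is the very general member (see \cite[Section 1]{BP}). Biswas and Paranjape \cite{BP} proved that very general hyperelliptic Jacobians, and the Prym varieties of very general double covers, are Hodge generic. We need a version with fixed gonality.

\begin{proposition}\label{hodge}
For a very general cover in $\calR^k_{g,2n}$, the Jacobian of $X$ is Hodge generic. If $n\geq2$, then so is $P$.
\end{proposition}

\begin{proof}
The first claim holds because the possible base curves include all hyperelliptic curves. For the second, fix $X$ and vary the branch points. The Hodge classes of a very general member are fixed by a finite index subgroup of the monodromy group. It therefore suffices to show that the monodromy is Zariski dense in the symplectic group of $V=H_1(\tX,\mathbb C)^-$. We use the standard argument with transvections.

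The preimage of a simple arc $\gamma$ joining two branch points is a circle with class $v_\gamma\in V$. The half twist along $\gamma$ lifts to the Dehn twist along this circle. So the Lie algebra $\mathfrak g\subseteq\mathfrak{sp}(V)=\Sym^2V$ of the Zariski closure contains every $v_\gamma^2$. Choose a cell decomposition of $X$ without loops whose vertices are the branch points. Its lift has no anti-invariant $0$-chains, so the $v_\gamma$ span $V$. Modulo $2$, the intersection number $v_\gamma\cdot v_{\gamma'}$ is the number of common endpoints of $\gamma$ and $\gamma'$. As there are at least four branch points, the graph that joins $\gamma$ to $\gamma'$ when $v_\gamma\cdot v_{\gamma'}\neq0$ is connected.

Suppose that $\Sym^2U\subseteq\mathfrak g$ and that $v=v_\gamma$ is not orthogonal to $U$. The vectors $u\in U$ with $u\cdot v\neq0$ span $U$, and for each of them $[u^2,v^2]$ is a non-zero multiple of $uv$. Hence $\Sym^2(U+\mathbb Cv)\subseteq\mathfrak g$. By induction along the graph, $\mathfrak g=\Sym^2V$.
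\end{proof}

\subsection{Prescribing coordinates}
From now on $(B,0)$ denotes a smooth connected pointed curve, and a subscript $0$ denotes the fiber over $0$. The following lemma is in the spirit of Ran's notion of a non-degenerate subvariety \cite{Ra}.

\begin{lemma}\label{surj}
Let $\calA\to B$ be a polarized abelian scheme with at least one Hodge generic fiber. Let $\calZ\subseteq\calA$ be a closed subset whose general fiber has dimension at least $m$. If $f\colon\calA_0\to T$ is a surjective homomorphism to an abelian variety of dimension $m$, then $f(\calZ_0)=T$.
\end{lemma}

\begin{proof}
We may assume that $\calZ$ is integral and flat over $B$, of relative dimension $m'\geq m$. Let $\theta$ be the polarization and $p=\dim\calA_0$. The class of the fibers of $\calZ$ is locally constant, so $[\calZ_0]=c\,\theta^{p-m'}$ with $c>0$. For any fiber $F$ of $f$ we obtain
\[
[\calZ_0]\cdot[F]\cdot\theta^{m'-m}=c\,[F]\cdot\theta^{p-m}>0,
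\]
and so $\calZ_0$ meets $F$.
\end{proof}

\section{Tableaux and chains of curves}

\subsection{Tableaux of limit line bundles}
Let $Y=Y_1\cup\dots\cup Y_N$ be a chain of smooth curves of genera $g_i\in\{1,2\}$ and total genus $\tg$. Each $Y_i$ has two distinct marked points $p_i,q_i$, and $q_i$ is glued to $p_{i+1}$. For $z\in\Pic^0(Y_i)$ set
\[
S(z)=\big\{\nu\in\Z\ \big\vert\ z\big((g_i-1)p_i+\nu(p_i-q_i)\big)\text{ is effective}\big\}.
\]
We call $z$ \emph{idle} if $S(z)=\emptyset$.

Consider a family of curves over $B$ with special fiber $Y$, smooth away from $0$, with a section $\varepsilon$ through $p_1$. Its Jacobian $\calJ$ is an abelian scheme with $\calJ_0=\prod\Pic^0(Y_i)$. We embed the varieties $W^r_d$ of the smooth fibers in $\calJ$ by $L\mapsto L(-d\varepsilon)$, and write $\calW$ for the closure of their union.

A \emph{box} is a pair $(s,c)$ with $1\leq s\leq a$ and $1\leq c\leq b$. It lies in row $s$ and has \emph{content} $c-s$. Boxes are partially ordered coordinatewise.

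\begin{proposition}\label{tableau}
For every $z=(z_i)\in\calW_0$ there are integers $\nu_i$ and a weakly increasing filling $t$ of the boxes by the symbols $1,\dots,N$ such that:
\begin{enumerate}[(i)]
\item if a box of content $\kappa$ has symbol $i$, then $\kappa+\nu_i\in S(z_i)$;
\item distinct boxes with the same symbol have distinct contents.
\end{enumerate}
\end{proposition}

\begin{proof}
After a base change, $z$ is the limit of a family of line bundles with at least $a$ sections. By \cite{EH} we obtain a possibly crude limit linear series $(L_i,V_i)$ on $Y$, where $L_i$ is a twist of $z_i$ by a divisor of degree $d$ supported on $\{p_i,q_i\}$. (If the total space is singular, resolve it and then forget the rational components.)

Let $\alpha^i_1<\dots<\alpha^i_a$ be the vanishing sequence of $V_i$ at $p_i$, and put $\alpha^{N+1}_s=d-a+s$. The sections in $V_i$ that vanish to order at least $d-\alpha^{i+1}_{s'}$ at $q_i$ form a space of dimension at least $s'$. For $i<N$ this is the compatibility condition at the node, and for $i=N$ it is clear. Hence
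\begin{equation}\label{sections}
h^0\big(L_i(-\alpha^i_sp_i-(d-\alpha^{i+1}_{s'})q_i)\big)\geq s'-s+1\qquad\text{for } s\leq s'.
\end{equation}

For $0\leq i\leq N$ write $G_i=g_1+\dots+g_i$ and $\mu^i_s=G_i+s-1-\alpha^{i+1}_s$. Then $\mu^0_s\leq0$ and $\mu^N_s=b$, and $\mu^i_s$ is weakly decreasing in $s$. So
\[
t(s,c)=\min\{i\mid\mu^i_s\geq c\}
\]
is a weakly increasing filling. Suppose that boxes in rows $s\leq s'$, possibly equal, both have symbol $i$ and content $\kappa$. Then $\alpha^i_s\geq G_{i-1}-\kappa$ and $\alpha^{i+1}_{s'}\leq G_i-1-\kappa$. By \eqref{sections}, the line bundle
\[
L_i\big(-(G_{i-1}-\kappa)p_i-(d-G_i+1+\kappa)q_i\big)
\]
has at least $s'-s+1$ sections. Its degree is $g_i-1\leq1$, so it has at most one section, which proves (ii). It equals $z_i\big((g_i-1)p_i+(\kappa+\nu_i)(p_i-q_i)\big)$ for an integer $\nu_i$ independent of $\kappa$, which proves (i).
\end{proof}

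\subsection{A chain with an involution}\label{chain}
We use two kinds of components. An \emph{outer} component is an elliptic curve with two points $p,q$ such that $p-q$ has order $2$, together with the elliptic involution that fixes both. On it, $S(z)$ is empty or a single class modulo $2$, and all but two points $z$ are idle.

For an \emph{inner} component, take an elliptic curve $E$, a point $\bar q$, and $\zeta\in\Pic^0(E)$ of order exactly $2k$. Define $\bar p$ by $\calO(\bar p-\bar q)=\zeta^2$. Let $\pi\colon C\to E$ be the double cover given by the square root $\zeta(\bar q)$ of $\calO(\bar p+\bar q)$, and mark its ramification points $p$ and $q$. Then $C$ has genus $2$. The map $\pi^\ast$ is injective and $\pi^\ast\zeta=\calO(p-q)$, so $p-q$ is a point of order $2k$ on the elliptic curve $A=\pi^\ast\Pic^0(E)$.

\begin{lemma}\label{inner}
For $z\in\Pic^0(C)$, the set $S(z)$ consists of $e(z)\leq2$ classes modulo $2k$. The locus where $e(z)\geq i$ has codimension at least $i$, and every coset of $A$ contains an idle point.
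\end{lemma}

\begin{proof}
We have $\nu\in S(z)$ exactly when $z+\nu(p-q)$ lies on the theta divisor $\Theta=\{\calO(x-p)\mid x\in C\}$. All of these points belong to the coset $z+A$. Since $\Theta$ is irreducible of genus $2$ and $\Theta\cdot A=2$, the coset meets $\Theta$ in at most two points. This gives the first and last claims. The second holds because the $2k$ relevant translates of $\Theta$ are distinct irreducible curves.
\end{proof}

Let $\tX_0$ be a chain consisting of $\lfloor n/2\rfloor$ outer components, then $g$ inner components, and then $\lfloor(n-1)/2\rfloor$ outer components. It has genus $\tg$. The involutions glue to an involution with $2n$ smooth fixed points, so we obtain an admissible double cover $\tX_0\to X_0$.

\begin{lemma}\label{smoothing}
The cover $\tX_0\to X_0$ lies in the closure of $\calR^k_{g,2n}$.
\end{lemma}

\begin{proof}
The stable model of $X_0$ is a chain of elliptic curves $E_1,\dots,E_g$ whose marked points differ by $k$-torsion. Each $E_i$ has a map of degree $k$ to $\mathbb P^1$ that is totally ramified at both marked points, so this chain is a limit of smooth curves with a $g^1_k$ (compare \cite{La}). The stack of admissible double covers with ordered branch points is flat over $\overline\calM_{g,2n}$, hence over $\overline\calM_g$. Flat maps are open, so our cover is a limit of admissible covers lying over smooth curves with a $g^1_k$. Among these, the covers with distinct branch points are dense.
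\end{proof}

\section{Brill--Noether numbers of skew shapes}

\subsection{Counting symbols}
For $m\geq1$ put $u=\lfloor m/2\rfloor$ and $v=\lfloor(m-1)/2\rfloor$, so that $u+v=m-1$. Removing two opposite staircases from the rectangle leaves the skew shape
\[
\Lambda_m(a,b)=\{(s,c)\mid u+2\leq s+c\leq a+b-v\}.
\]
Write $\Delta=b-a$ and $x_+=\max\{x,0\}$. For $1\leq i\leq a$, let $D_i$ be the set of contents that occur at least $a-i+1$ times in $\Lambda_m(a,b)$, and let $h_i(m)=|D_i|$. Thus $D_1\subseteq\dots\subseteq D_a$.

With $\ell=a-i$, the boxes $(s,c)$ and $(s+\ell,c+\ell)$ both lie in $\Lambda_m(a,b)$ exactly when $(s,c)\in\Lambda_m(i,i+\Delta)$. So $D_i$ is the set of contents of $\Lambda_m(i,i+\Delta)$, a shape made of $(2i+\Delta-m)_+$ consecutive anti-diagonals. There are three cases.
\begin{itemize}
\item If $m\leq2i+\Delta-2$, then $D_i$ is the interval from $1-i+(u+1-i)_+$ to $i+\Delta-1-(v+1-i)_+$. Hence $h_i(m)=2i+\Delta-1-(m+1-2i)_+$.
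\item If $m=2i+\Delta-1$, then $D_i$ is an arithmetic progression with difference $2$, and $h_i(m)=i$.
\item If $m\geq2i+\Delta$, then $D_i$ is empty.
\end{itemize}
Set $c_1(m)=h_1(m)=(\Delta+2-m)_+$. For $i\geq2$ set
\[
c_i(m)=\begin{cases}\min\{k,i\}&\text{if }m=2i+\Delta-1,\\ \min\{2k,h_i(m)\}&\text{otherwise.}\end{cases}
\]
Finally, let $w(m)=c_1(m)+\dots+c_a(m)$. The next lemma adapts the strips of diagonals used in \cite{Pf} and \cite{LU}.

\begin{lemma}\label{strip}
There is a set $\Sigma\subseteq\Lambda_m(a,b)$ of $w(m)$ boxes such that any two boxes of $\Sigma$ whose contents differ by at least $2k$ are comparable.
\end{lemma}

\begin{proof}
The convex hulls of the $D_i$ are nested. So there is an interval $I$ of $2k$ integers that, for each $i$, contains or is contained in the convex hull of $D_i$. If $|D_1|>2k$, take $I$ to consist of the $2k$ smallest elements of $D_1$. Then $|I\cap D_i|=c_i(m)$ for $i\geq2$.

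Let $\Sigma$ consist of the $\sum_i|I\cap D_i|$ boxes of $\Lambda_m(a,b)$ with content in $I$, together with the boxes of row $a$ with content in $D_1\setminus I$. The latter lie in $\Lambda_m(a,b)$, because each content in $D_1$ occurs in every row. Thus $|\Sigma|=w(m)$. If two contents in $\Sigma$ differ by at least $2k$, the larger belongs to a box in row $a$. Such a box is greater than every box of smaller content.
\end{proof}

We now apply Proposition \ref{tableau} to a smoothing of $\tX_0$.

\begin{proposition}\label{count}
Let $z\in\calW_0$. Suppose that at most $u$ of its left outer coordinates and at most $v$ of its right outer coordinates fail to be idle. Then
\[
\sum_{Y_i\text{ inner}}e(z_i)\geq w(m).
\]
\end{proposition}

\begin{proof}
Let $t$ be the filling attached to $z$. The symbol of an idle coordinate does not occur. An outer symbol cannot occupy two adjacent boxes, since their contents have different parity. If $(s,c)$ has a left outer symbol, a monotone path from $(1,1)$ to $(s,c)$ therefore carries $s+c-1$ distinct left outer symbols, and so $s+c\leq u+1$. Likewise, a right outer symbol forces $s+c\geq a+b+1-v$. Hence $\Lambda_m(a,b)$ carries only inner symbols.

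Suppose that two boxes of $\Sigma$ have the same symbol $i$ and congruent contents modulo $2k$. Their contents are distinct, so the boxes are comparable. A monotone path between them carries only the symbol $i$ and meets every class of contents modulo $2k$. This contradicts $e(z_i)\leq2<2k$. So the symbol $i$ occurs at most $e(z_i)$ times in $\Sigma$.
\end{proof}

\subsection{The function $w$}
\begin{lemma}\label{w}
The following hold.
\begin{enumerate}[(i)]
\item We have $\tg-w(1)=\rb$, and $w(m)=0$ for $m\geq a+b$.
\item If $m<a+b$ and $m<2k$, then $g-\lceil w(m)/2\rceil=\sigma_m$.
\item There is an integer $m_0$ with $\min\{3,a+b\}\leq m_0\leq a+b$ such that $w(m-1)-w(m)$ equals $1$ for $2\leq m\leq m_0$ and is at least $2$ for $m_0<m\leq a+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vanishing in (i) is clear. Let $m<a+b$ and $m<2k$. If $m=2i+\Delta-1$, then $i\leq k$. So $c_i=\min\{2k,h_i\}$ for all $i\geq2$. As $h_i$ is weakly increasing in $i$, we find
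\[
w(m)=\min_{1\leq i\leq a}\big\{h_1+\dots+h_i+2k(a-i)\big\}.
\]
We may restrict to indices with $2i+\Delta\geq m$, since otherwise $h_{i+1}\leq k$ and the next index does better. For these indices, counting the boxes of the two staircases gives
\[
h_1+\dots+h_i=|\Lambda_m(i,i+\Delta)|=i(i+\Delta)-x(m-x),\qquad x=\min\{i,\lfloor m/2\rfloor\}.
\]
This $x$ maximizes $x(m-x)$ subject to $0\leq x\leq i$ and $0\leq m-x\leq i+\Delta$. Putting $\ell=a-i$ proves (ii), and the case $m=1$ proves the rest of (i).

For (iii), note that each $c_i$ is weakly decreasing in $m$. On the range $1\leq m\leq\Delta+2$, the function $c_1$ drops by $1$ at each step. The other $c_i$ are concave on this range, and constant as long as $m\leq3$. So the drops of $w$ on this range are weakly increasing, and equal $1$ for $m\leq3$.

If $\Delta+3\leq m\leq a+b$, then $m$ equals $2i+\Delta$ or $2i+\Delta-1$ for some $2\leq i\leq a$. From $m-1$ to $m$ the function $c_i$ drops by $\min\{k,i\}$, except when $\Delta=0$ and $m=2i-1$, where it drops by $\min\{k,i-1\}$. This is at least $2$ unless $\Delta=0$ and $m=3$. In that case $w(1)-w(2)=w(2)-w(3)=1$.
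\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmC}}

The assertions are constructible conditions on the cover, so we may take $\pi$ very general in $\calR^k_{g,2n}$.

\subsection{The upper bound}
\begin{proposition}\label{upper}
Let $Z$ be a component of $W^r_d(\tX)$. Put $\delta=\dim Z$ and $j=\dim(1-\iota)Z$.
\begin{enumerate}[(i)]
\item If $j\geq n-1$, then $\delta\leq\rb$.
\item If $j\leq n-2$, then $2(\delta-j)\leq2g-w(n-j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
After passing to a finite cover of the closure of $\calR^k_{g,2n}$, the variety $Z$ spreads out over a dense open set to a family of irreducible varieties with the same invariants $\delta$ and $j$. By Lemma \ref{smoothing} we can choose a curve through $\pi$ and a point over $\tX_0\to X_0$. Normalizing it and removing the other singular fibers gives a family of covers over a curve $(B,0)$. We take $\varepsilon$ to be the ramification section through $p_1$.

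Let $\calZ\subseteq\calW$ be the closure of the spread of $Z$ over $B$. The fiber $\calZ_0$ has pure dimension $\delta$. The Prym varieties form an abelian scheme $\calP=(1-\iota)\calJ$.

Let $T$ be the product of the Jacobians of any set of at most $j$ outer components. We claim that $\calZ_0\to T$ is surjective. This is trivial for $n=1$, so let $n\geq2$. On $T$ the map $1-\iota$ is multiplication by $2$, so $\calP_0\to T$ is surjective. By Proposition \ref{hodge} and Lemma \ref{surj}, the set $(1-\iota)\calZ_0$ surjects onto $T$. The image of $\calZ_0$ in $T$ is then closed and of full dimension, which proves the claim.

(i) Let $T$ involve all $n-1$ outer components, and let $F$ be the fiber of $\calZ_0$ over a point of $T$ with idle coordinates. Then $\dim F\geq\delta-(n-1)$. By Proposition \ref{count} with $m=1$, every $z\in F$ satisfies $\sum e(z_i)\geq w(1)$. Lemma \ref{inner} now gives $\dim F\leq2g-w(1)$. Thus $\delta\leq\tg-w(1)=\rb$.

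(ii) Put $m=n-j$. Select $j$ outer components so that $\lfloor m/2\rfloor$ remain on the left and $\lfloor(m-1)/2\rfloor$ on the right. By the claim there is a point $z\in\calZ_0$ whose selected coordinates are idle. After a finite base change, $\calZ$ has a section $\psi$ through $z$.

Let $\calA$ be the Jacobian of the family of base curves, so that $\calA_0=\prod_{i=1}^g\Pic^0(E_i)$, and set
\[
\calZ'=\{M\in\calA\mid\psi+\pi^\ast M\in\calZ\}.
\]
On a smooth fiber, the identity component of $\ker(1-\iota)$ is the image of $\pi^\ast$. By the theorem on the dimension of fibers, the general fiber of $\calZ'$ has dimension at least $\delta-j$. In particular $\delta-j\leq g$. By Proposition \ref{hodge} and Lemma \ref{surj}, we may prescribe $\delta-j$ coordinates of a point $M\in\calZ'_0$ arbitrarily.

By Lemma \ref{inner}, we can thus arrange that $z'=z+\pi^\ast M\in\calZ_0$ has $\delta-j$ idle inner coordinates. The outer components lie over rational curves, so $z'$ and $z$ have the same outer coordinates. Proposition \ref{count} applied to $z'$ gives $w(m)\leq2\big(g-(\delta-j)\big)$.
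\end{proof}

\subsection{The lower bound}
We use the theorem of Jensen and Ranganathan \cite[Theorem A]{JR} in the following form. Let $C$ be any smooth curve of genus $h$ with a $g^1_K$, and let $0\leq\ell<\min\{\alpha,\beta\}$. Then
\begin{equation}\label{JR}
\dim W^{\alpha-1}_{h-1+\alpha-\beta}(C)\geq h-(\alpha-\ell)(\beta-\ell)-K\ell
\end{equation}
whenever the right side is non-negative. For $2K\leq h+1$ this follows from their formula for a general $K$-gonal curve by semicontinuity. For $2K\geq h+2$, non-negativity forces $\ell=0$, or $\ell=1$ and $\alpha+\beta-1\leq K$. Then \eqref{JR} follows from the classical existence theorem \cite[Chapter V]{ACGH}. In particular $\dim W^r_d(\tX)\geq\rb$.

\begin{proposition}\label{lower}
If $a+b\leq n$, then $\dim W^r_d(\tX)\geq\sigma_n$. If $a+b>n$ and $2k>n$, then $\dim W^r_d(\tX)$ is at least $\sigma_n$ for even $d$ and at least $\sigma_{n-1}$ for odd $d$.
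\end{proposition}

\begin{proof}
Note that $d=2g-2+n+a-b$. Suppose that $a+b\leq n$. If $\deg M=g-1+a$ and $D$ is effective of degree $n-a-b$, then $\pi^\ast M(D)\in W^r_d(\tX)$. The curve $\tX$ generates $\Jac(\tX)/\pi^\ast\Jac(X)$, which has dimension $g+n-1$. So these bundles form a family of dimension $g+n-a-b=\sigma_n$.

Now let $a+b>n$ and $2k>n$. If $n=1$, then $\sigma_0=\sigma_1=\lfloor\rb/2\rfloor$ and there is nothing to prove, so let $n\geq2$. Let $m\in\{n,n-1\}$ be congruent to $a+b$ modulo $2$; thus $m=n$ exactly when $d$ is even. We may assume that $\sigma_m\geq0$. Fix a ramification point $R$, and consider the bundles $L=\pi^\ast M((n-m)R)$ of degree $d$. They satisfy
\[
\pi_\ast L=M\oplus(M\otimes\xi^{-1})
\]
for a fixed line bundle $\xi$ of degree $m$, and $\chi(M)=(a-b+m)/2$.

Choose $\ell$ attaining the maximum in $\sigma_m$, and put $a'=a-\ell$ and $b'=b-\ell$. The optimal value of $x$ is $x_0=\min\{a',\lfloor m/2\rfloor\}$. Let $x\in\{x_0,x_0+1\}$ have the parity of $a'$, and put $y=m-x$. Then $0\leq x\leq a'$ and $0\leq y\leq b'$, the number $y$ has the parity of $b'$, and $xy\geq x_0(m-x_0)-1$. The numbers
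\[
a_1=\frac{a'+x}2,\qquad b_1=\frac{b'-y}2,\qquad a_2=\frac{a'-x}2,\qquad b_2=\frac{b'+y}2
\]
are non-negative integers with $a_1\geq1$. They satisfy $\chi(M)=a_1-b_1$ and $\chi(M\otimes\xi^{-1})=a_2-b_2$, as well as
\begin{equation}\label{codim}
k\ell+a_1b_1+a_2b_2=k\ell+\frac{a'b'-xy}{2}=g-\sigma_m\leq g.
\end{equation}

The locus $Z_2=\{M\mid h^0(M\otimes\xi^{-1})\geq a_2\}$ has a component of codimension at most $a_2b_2$. We claim that $Z_1=\{M\mid h^0(M)\geq a_1+\ell\}$ has a component of codimension at most $a_1b_1+k\ell$. For $b_1\geq1$ this is \eqref{JR}, and for $b_1=\ell=0$ it is trivial. If $b_1=0<\ell$, then $y=b'\geq a'$, so $a_1\leq m/2<k$. Applying \eqref{JR} with $\ell-1$ gives codimension at most $a_1+1+k(\ell-1)\leq k\ell$.

Since $\Jac(X)$ is Hodge generic, the classes of these two components are positive multiples of powers of the theta class. By \eqref{codim} they meet, and do so in dimension at least $\sigma_m$. For $M\in Z_1\cap Z_2$ we have $h^0(L)\geq a_1+\ell+a_2=a$, and $M\mapsto L$ is injective.
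\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmC}]
Let $Z$ be a component of dimension $\delta>\rb$. Then $a+b\geq3$, since for $a=b=1$ the locus is the theta divisor. By Proposition \ref{upper}, the number $m=n-j$ satisfies $2\leq m\leq n$ and
\[
0\leq 2(\delta-j)\leq2g-w(m).
\]
If $m\leq m_0$, then Lemma \ref{w} gives $w(m)=w(1)-(m-1)$, and therefore
\[
\delta\leq j+2(\delta-j)\leq n-m+2g-w(m)=\rb.
\]
This is a contradiction. Hence $m>m_0\geq3$ and $j\leq n-4$, which proves Theorem \ref{thmC}.

Assume now that $2k>n$. We have $\delta\leq n-m+g-w(m)/2$. If $m\geq a+b$, this is at most $g+n-a-b=\sigma_n$. Otherwise put $m'=\min\{n,a+b\}\geq m$. By Lemma \ref{w}(iii) we have $w(m)\geq w(m')+2(m'-m)$, and so
\[
\delta\leq n-m'+g-\lceil w(m')/2\rceil=\sigma_n
\]
by Lemma \ref{w}(i) and (ii). Together with Proposition \ref{lower} and the bound $\dim W^r_d(\tX)\geq\rb$, this proves Theorem \ref{thmA}.
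\end{proof}

Corollary \ref{corB} follows by taking $k$ large. Indeed, $a+b\leq n$ means $d\geq2g+2r$, and then $\sigma_n=d-2r-g$. Otherwise one uses the identity $2g-ab+x(n-x)=\rho+(x-1)(n-x-1)$.

\section{Unramified covers -- Proof of Theorem \ref{thmD}}

We use Welters' degeneration \cite{We}, whose tropical counterpart is the folded chain of loops of \cite{LU}. Let $X_0$ be a chain of elliptic curves $E_1,\dots,E_g$ whose marked points have non-torsion differences. Take the unramified double cover that is non-trivial only over $E_g$. It is a chain of elliptic curves $Y_1,\dots,Y_{2g-1}$, in which $\iota$ exchanges $Y_i$ and $Y_{2g-i}$, and $p_g-q_g$ has order $2$.

For $i\neq g$, the set $S(z_i)$ has at most one element, and only countably many $z_i$ fail to be idle. So in a filling from Proposition \ref{tableau}, each symbol $i\neq g$ occurs at most once. The symbol $g$ never occupies adjacent boxes, so it occurs at most once in each row.

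\begin{proof}[Proof of Theorem \ref{thmD}]
Take the cover very general, so that $\Jac(X)$ and $P$ are Hodge generic by \cite{BP}. Let $Z$ be a component of dimension $\delta$. As in the proof of Proposition \ref{upper}, spread it out to $\calZ\subseteq\calW$ over a curve $B$ that joins our cover to the degenerate one.

Suppose that $\Nm(Z)$ has positive dimension. By Lemma \ref{surj}, $\Nm(\calZ_0)$ surjects onto $\Pic^0(E_g)$, and hence $\calZ_0$ surjects onto $\Pic^0(Y_g)$. The fiber over an idle point has dimension at least $\delta-1$. At each of its points, at least $ab$ of the other $2g-2$ coordinates are not idle. Thus $\delta-1\leq2g-2-ab$, that is, $\delta\leq\rho$.

If $\delta>\rho$, then $\Nm(Z)$ is therefore a point, and $Z$ lies in a translate of $P$. After a finite base change, choose a section $\psi$ of $\calZ$. Then $\calZ-\psi$ lies in the relative Prym variety $\calP$, whose special fiber is
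\[
\calP_0=\big\{(y_1,\dots,y_{g-1},0,-y_{g-1},\dots,-y_1)\ \big\vert\ y_i\in\Pic^0(E_i)\big\}.
\]
By Lemma \ref{surj} we may prescribe $y_1,\dots,y_\delta$. A very general choice gives a point of $\calZ_0$ with $2\delta$ idle coordinates away from $Y_g$. Counting symbols yields $ab\leq2(g-1-\delta)+a$, which says that $\delta\leq(\rho+r)/2$.

If $\rho\geq r-1$, no integer $\delta>\rho$ satisfies this inequality. For $d=2g-2$ we have $(\rho+r)/2=g-1-\binom{r+1}2$. When this number is non-negative, the Prym--Brill--Noether locus $V^r\subseteq W^r_{2g-2}(\tX)$ is non-empty of at least this dimension, by \cite[Theorem 1.4]{Be} and \cite[Proposition 1.4]{We}. Together with the classical bound $\dim W^r_d\geq\rho$, this completes the proof.
\end{proof}

\end{document}
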